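\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mat}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}
\allowdisplaybreaks

\title{The exact modular group of the $M_d$-rank of overpartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Overpartitions, ranks, harmonic Maass forms, mock modular forms}
\subjclass[2020]{Primary 11P82, 11F37, Secondary 11F06, 11F27}

\begin{document}

\begin{abstract}
Jennings-Shaffer and Swisher showed that the generating function of the $M_d$-rank of overpartitions is mock modular at torsion points. For every $d$ and every real characteristic, we find all matrices in $\SL(\R)$ under which the completed function transforms. The group is the stabilizer of the characteristic up to sign, apart from three explicit families that we also settle. We show that only torsion points give mock modular forms, and we determine the largest subgroup of $\SL(\Z)$ for the weight one forms that govern the dissections of the $M_d$-rank.
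\end{abstract}

\maketitle

\section{Introduction}

Since the thesis of Zwegers \cite{Zw} there has been a dependable way to show that a $q$-series is mock modular. One expresses it through Appell--Lerch sums, completes each sum, and intersects the groups on which the pieces transform. The resulting group depends on the expression chosen, and the method does not say how far it is from the true group of the series. This matters in practice, because the number of coefficients needed to prove an identity grows with the index. In this article we determine the true group for an infinite family of rank generating functions.

An overpartition is a partition in which we may overline one copy of each part size. The overpartitions of $2$, for instance, are $2$, $\overline{2}$, $1+1$ and $\overline{1}+1$. Write $e(x)=e^{2\pi ix}$, $\zeta_c=e(1/c)$, $q=e(\tau)$ and $y=\operatorname{Im}\tau>0$. Overpartitions are counted by $1/\theta$, where
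\[
\theta(\tau)=\sum_{n\in\Z}(-1)^nq^{n^2}=\frac{\eta(\tau)^2}{\eta(2\tau)}.
\]
For a positive integer $d$, the $M_d$-rank generating function is
\[
\mathcal{O}_d(z;q)=\frac1{\theta(\tau)}\Bigg(1+2\sum_{n\ge1}\frac{(1-z)(1-z^{-1})(-1)^nq^{n^2+dn}}{(1-zq^{dn})(1-z^{-1}q^{dn})}\Bigg).
\]
The cases $d=1,2$ count overpartitions by Dyson's rank and by the $M_2$-rank, and Morrill \cite{Mo} studied the combinatorics for general $d$. We use the normalization of \cite[Proposition 3.1]{JSS},
\begin{equation}\label{F}
F_d(z;q)=\frac{1+z}{1-z}\mathcal{O}_d(z;q)=\frac1{\theta(\tau)}\sum_{n\in\Z}(-1)^nq^{n^2}\frac{1+zq^{dn}}{1-zq^{dn}}.
\end{equation}

Bringmann and Ono \cite{BO} proved that the rank of partitions is mock modular at roots of unity, and Garvan \cite{Ga} enlarged their group. For $\mathcal{O}_1$ the corresponding steps were taken by Bringmann and Lovejoy \cite{BL} and Jennings-Shaffer \cite{JS}, while Kang \cite{Ka} treated general torsion points. Jennings-Shaffer and Swisher \cite[Theorems 1.1 and 1.2]{JSS} proved two statements for all $d$. First, $F_d(\zeta_c^aq^{b/c};q)$ completes to a harmonic Maass form of weight $\frac12$ on a congruence subgroup, provided $c\nmid2a$ or $cd\nmid b$. Second, subtracting $c-1$ Lambert series from $F_d(\zeta_c^a;q)$ leaves a modular form on an explicit group. More recently, Allen, Osburn and Storzer \cite{AOS} made these results more explicit with formulas in terms of Appell--Lerch series and theta quotients. As far as we know, none of these works determines the largest group.

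To state our results we put
\[
d_0=\frac{d}{\gcd(d,2)},\qquad N=2d_0^2,\qquad \ell=dd_0,\qquad t=\frac N\ell,\qquad \Lambda=\ell\Z\times\Z .
\]
Thus $(N,\ell,t)$ is $(2d^2,d^2,2)$ for odd $d$ and $(d^2/2,d^2/2,1)$ for even $d$. Throughout, $Q=(x,w)\in\R^2$ lies outside $d\Z\times\Z$. This says only that $z=e(w)q^x$ is not a pole of \eqref{F}. With $\nu_n=d_0n+x/d$, $E(s)=2\int_0^se^{-\pi r^2}dr$ and $\sgn(0)=0$, we define
\begin{align}\label{defO}
\tO_d(Q;\tau)&=q^{-x^2/d^2}F_d(e(w)q^x;q)+\sum_{n\in\Z}\big(\sgn(n)-E(2\nu_n\sqrt y)\big)(-1)^{d_0n}e(-tnw)q^{-\nu_n^2},\\
H_d(Q;\tau)&=e(-xw/d^2)\,\theta(\tau)\,\tO_d(Q;\tau).\nonumber
\end{align}
For $Q=(b/c,a/c)$, the function \eqref{defO} is the $\tO_d(a,b,c;\tau)$ of \cite{JSS} with Zwegers' series $R$ written out. Its holomorphic part is obtained by replacing $E(2\nu_n\sqrt y)$ with $\sgn(\nu_n)$, which makes the sum finite.

The entries of a matrix are denoted by $\mat ABCD$, and we set $T^s=\mat1s01$ and $U_s=\mat10s1$. For $\gamma\in\G_0(N)$, let $Q\cdot\gamma=Q\gamma$ if $4\nmid d$, and $Q\cdot\gamma=Q\gamma+(C/2,0)$ if $4\mid d$. This is an action on $\R^2/\Lambda$, and we put
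\[
\G_d(Q)=\{\gamma\in\G_0(N):\ Q\cdot\gamma\equiv\pm Q\pmod\Lambda\}.
\]
Our first theorem gives the transformation law and the exact range of mock modularity.

\begin{theorem}\label{T1}
The following hold for all $d$ and $Q$.
\begin{enumerate}
\item For $m,n\in\Z$ and $\gamma\in\G_0(N)$ we have
\begin{gather}
\tO_d(-Q)=-\tO_d(Q),\qquad \tO_d(x+\ell m,w+n)=(-1)^{d_0m}e(tmw)\tO_d(x,w),\label{ell}\\
H_d(Q)|_1\gamma=\kappa\,H_d(Q\cdot\gamma),\label{mod}
\end{gather}
where $\kappa=1$ if $4\nmid d$, and $\kappa=e\big(\frac{C}{4d}-\frac{C(Bx+Dw)}{2d^2}\big)$ if $4\mid d$.
\item The function $\tO_d(Q)$ is zero if and only if $Q\equiv(0,\frac12)\pmod\Lambda$, or $d\equiv2\pmod4$ and $Q\equiv(\frac\ell2,\frac12)\pmod\Lambda$. It is nonzero and holomorphic if and only if $d$ is odd, $x\in\frac\ell2\Z$ and $w\equiv\pm\frac14\pmod1$.
\item If $Q\in\mathbb{Q}^2$, then $\tO_d(Q)$ is a harmonic Maass form of weight $\frac12$ on $\G_d(Q)$. If $Q\notin\mathbb{Q}^2$, then no function $q^sF_d(e(w)q^x;q)+p$, with $s\in\R$ and $p$ a finite linear combination of real powers of $q$, is mock modular of any weight on any finite index subgroup of $\SL(\Z)$.
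\end{enumerate}
\end{theorem}

Write $f\sim h$ when $f$ is a nonzero constant multiple of $h$. For a nonzero function $f$ considered in weight $k$, let
\[
G(f)=\{g\in\SL(\R):\ f|_kg\sim f\}.
\]
This is the largest group on which $f$ transforms with some multiplier. Our main result computes it in every case.

\begin{theorem}\label{T2}
Suppose $f=\tO_d(Q)$ is nonzero. Then $G(f)=\G_d(Q)$, with exactly the following exceptions, in which $Q$ is read modulo $\Lambda$.
\begin{enumerate}
\item $3\mid d$ and $Q\equiv(\pm\frac\ell3,\frac12)$, or $d\equiv6\pmod{12}$ and $Q\equiv(\pm\frac\ell6,\frac12)$. Here $G(f)=\G_0\big(\frac{2d^2}{3\gcd(d,4)}\big)$.
\item $d\equiv4\pmod8$ and $Q\equiv(\pm\frac\ell4,0)$. Here $G(f)=\G_0(d^2/8)$.
\item $d=1$, $2x\in\Z$ and $w\equiv\pm\frac14$. Here $f$ is a theta function and $G(f)=U_{-4x}T^{-1/2}\G_0(2)T^{1/2}U_{4x}$.
\end{enumerate}
\end{theorem}

Taking $Q=(0,a/c)$ gives the following.

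\begin{corollary}
Suppose $c\ge3$, $\gcd(a,c)=1$ and $(d,c)\ne(1,4)$, and let $c^*$ be the order of $-\zeta_c$. Then $G(\tO_d(0,\frac ac))=\G_0(n)\cap\pm\G_1(c)$, where $n=d^2\operatorname{lcm}(2,c)$ if $d$ is odd, $n=cd^2/2$ if $d\equiv2\pmod4$, and $n=c^*d^2/2$ if $4\mid d$.
\end{corollary}

We turn to the second statement of \cite{JSS}. For $c\ge3$ and $\gcd(a,c)=1$, put $L=cd_0$ and
\begin{align*}
S_r(\tau)&=\frac{2(-1)^{L+1}q^{d_0^2(2cr-r^2)}}{\theta(L^2\tau)}\sum_{n\in\Z}\frac{(-1)^nq^{L^2n(n+2)}}{1+(-1)^Lq^{2L^2(n+r/c)}},\\
W_a(\tau)&=\theta(\tau)\Bigg(F_d(\zeta_c^a;q)-\sum_{r=1}^{c-1}(-1)^{d_0r}\zeta_c^{-tar}S_r(\tau)\Bigg).
\end{align*}
These are the weight one forms of \cite[Section 6]{JSS}. The groups given there all lie in $\G_0(c^2d^2)\cap\G_1(\operatorname{lcm}(c,d))$. It turns out that the diagonal entries need only be restricted modulo $c$.

\begin{theorem}\label{T3}
Let $M=4L^2$ if $4\mid d$ and $c$ is odd, and let $M=2L^2$ otherwise.
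\begin{enumerate}
\item The $W_a$ are weakly holomorphic modular forms with $W_{-a}=-W_a$ and $W_a|_1\gamma=\varepsilon W_{aD}$ for $\gamma\in\G_0(M)$. Here $\varepsilon=(-1)^{C/M}$ if $c$ and $d$ are both even, and $\varepsilon=1$ otherwise.
\item Unless $c=4$ and $d$ is odd, $G(W_a)\cap\SL(\Z)=\G_0(M)\cap\pm\G_1(c)$.
\end{enumerate}
\end{theorem}

When $c=4$ and $d$ is odd the Lambert series cancel, and $W_a/\theta$ is covered by Theorem \ref{T2}. Note that Theorem \ref{T3}, unlike Theorem \ref{T2}, claims maximality only within $\SL(\Z)$.

The transformation laws come from writing $F_d$ as an average of $F_1$ over roots of unity, a device used in \cite[Proposition 2.4]{AOS}. Maximality comes from comparing two invariants. The shadow confines $G(f)$ to a conjugate of $\SL(\Z)$, and the poles at the cusps then force the entries to be integers.

Section 2 collects background. In Section 3 we derive the transformation laws, in Section 4 we compute orders at cusps, and in Section 5 we bound the group of the shadow. Section 6 treats the series $S_r$. The three theorems are proved in Section 7.

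\section{Preliminaries}

\subsection{Modular forms}
We put $(f|_kg)(\tau)=(C\tau+D)^{-k}f(g\tau)$ and omit $k$ when it is clear. For half-integral $k$ this is an action up to constants, so $G(f|g)=g^{-1}G(f)g$. For $m>0$ let
\[
g_m=\mat A{mB}{C/m}D,\qquad \G^{[m]}=\{g\in\SL(\R):g_m\in\SL(\Z)\},
\]
so that $m\,g\tau=g_m(m\tau)$. We use Newman's theorem \cite{Ne}: every group between $\G_0(n)$ and $\SL(\Z)$ is $\G_0(m)$ for some $m\mid n$. We also use
\begin{equation}\label{thetaS}
\theta(-1/\tau)=\sqrt{-i\tau/2}\,\sum_{n\in\Z}q^{(2n+1)^2/16}.
\end{equation}
Since $\theta$ is modular on $\G_0(2)$, its invariant order is $\frac1{16}$ at cusps with odd denominator and $0$ at the others.

\subsection{Harmonic Maass forms}
We follow the conventions of \cite[Section 2.2]{JSS}. In particular, at each cusp a harmonic Maass form is a finite principal part plus $O(e^{-\epsilon y})$, and a mock modular form is the holomorphic part of such a form. The shadow of $f$ in weight $\frac12$ is $2i\sqrt y\,\overline{\partial f/\partial\overline\tau}$. Taking shadows intertwines $|_{1/2}$ and $|_{3/2}$ up to constants, and $f$ is harmonic if its shadow is holomorphic. Following Zwegers, let
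\begin{gather*}
\vartheta(u;\tau)=\sum_{\nu\in\frac12+\Z}e\big(\tfrac{\nu^2\tau}2+\nu(u+\tfrac12)\big)=-iq^{\frac18}e(-\tfrac u2)\prod_{n\ge1}(1-q^n)(1-e(u)q^{n-1})(1-e(-u)q^n),\\
\mu(u,v;\tau)=\frac{e(u/2)}{\vartheta(v;\tau)}\sum_{n\in\Z}\frac{(-1)^nq^{n(n+1)/2}e(nv)}{1-e(u)q^n},\\
R(u;\tau)=\sum_{\nu\in\frac12+\Z}\Big(\sgn(\nu)-E\big((\nu+\tfrac{\operatorname{Im}u}{y})\sqrt{2y}\big)\Big)(-1)^{\nu-\frac12}q^{-\nu^2/2}e(-\nu u),
\end{gather*}
and $\tmu(u,v;\tau)=\mu(u,v;\tau)+\frac i2R(u-v;\tau)$. By \cite[Theorem 1.11]{Zw}, $\tmu$ is symmetric in $u$ and $v$, changes sign under $v\mapsto v+1$, is multiplied by $e(-\frac18)$ under $\tau\mapsto\tau+1$, and satisfies
\begin{equation}\label{muS}
\tmu\big(\tfrac u\tau,\tfrac v\tau;-\tfrac1\tau\big)=-\sqrt{-i\tau}\,e\big(-\tfrac{(u-v)^2}{2\tau}\big)\tmu(u,v;\tau).
\end{equation}
We need two known identities, in which $z=e(u)$:
\begin{align}
F_1(z;q)&=1-2iq^{-1/4}z\,\mu(u,\tau-u;2\tau),\label{HM}\\
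F_1(z;q)-F_1(-z;q)&=\frac{4z}{\theta(\tau)}\prod_{n\ge1}\frac{(1-q^{2n})^2}{(1-z^2q^{2n-2})(1-z^{-2}q^{2n})}.\label{prod}
\end{align}
The first is \cite[(4.7)]{HM} in Zwegers' notation. The second is the partial fraction expansion of $1/\vartheta$; see \cite{Ka} or \cite[proof of Proposition 2.1]{JS}.

\subsection{Invariant orders at cusps}
Given a nonzero real column vector $v=(v_1,v_2)$, choose $g\in\SL(\R)$ with first column $v$. Let $\rho_f(v)$ be the infimum of those $\rho\ge0$ for which $f|g=O(e^{2\pi\rho^2y})$ as $y\to\infty$ in every vertical strip. This does not depend on $g$, and
\begin{equation}\label{rho}
\rho_f(sv)=|s|\rho_f(v),\qquad \rho_{f|g}(v)=\rho_f(gv).
\end{equation}
In particular $\rho_f$ is invariant under $G(f)$. We call $v$ primitive if its entries are coprime integers. In that case $\rho_f(v)^2$ is the invariant order of the pole at $v_1/v_2$, and is $0$ if there is no pole.

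\begin{proposition}\label{Pcomm}
Suppose $f$ is continuous, $G(f)$ contains a finite index subgroup $\G$ of $\SL(\Z)$, and $\rho_f$ has a finite positive maximum on primitive vectors that is attained at $(n,1)$ for every $n\in\Z$. Then $G(f)\subset\SL(\Z)$.
\end{proposition}
\begin{proof}
The group $G(f)$ is closed, and it is proper because $\rho_f$ is not constant. Its Lie algebra is stable under the Zariski dense group $\G$ and is therefore zero. So $G(f)$ is discrete, contains $\G$ with finite index, and permutes the cusps $\mathbb{P}^1(\mathbb{Q})$. Each $g\in G(f)$ is thus $g'/\sqrt m$, where $g'$ has coprime integer entries and determinant $m$. The kernel of $g'$ modulo a prime divisor of $m$ is a line, so $g'v$ is primitive for some $v=(n,1)$. Now $\rho_f(g'v)=\sqrt m\,\rho_f(v)$ forces $m=1$.
\end{proof}

\section{Transformations of the generating function}

\begin{proposition}\label{Pavg}
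For all positive integers $d$ and $k$,
\[
\tO_{dk}(x,w)=\frac1k\sum_{j\bmod k}\tO_d\Big(\frac xk,\frac{w+j}k\Big).
\]
\end{proposition}
\begin{proof}
It suffices to take $d=1$, since the general case follows by expanding both sides in terms of $\tO_1$. For the first term of \eqref{defO} use $\frac{1+Z^k}{1-Z^k}=\frac1k\sum_j\frac{1+\zeta_k^jZ}{1-\zeta_k^jZ}$. In the second term, averaging $e(-2nj/k)$ keeps exactly those $n$ with $k\mid2n$.
\end{proof}

\begin{proposition}\label{Ptrans}
The laws \eqref{ell} and \eqref{mod} hold. Moreover, with $u'=\beta\tau-\alpha$,
\begin{equation}\label{OS}
\tO_1(\alpha,\beta;-1/\tau)=-i\sqrt{-2i\tau}\,e(2\alpha\beta)q^{-\beta^2}\tmu\big(\tfrac{u'}2,\tfrac{1-u'}2;\tfrac\tau2\big).
\end{equation}
\end{proposition}
\begin{proof}
We begin with $d=1$. Put $P=(\alpha,\beta)$, $u=\alpha\tau+\beta$, $z=e(u)$ and $\widehat F(u;\tau)=q^{\alpha^2}\tO_1(P;\tau)$. Setting $\nu=n+\frac12$ in the definition of $R$ gives
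\[
q^{-1/4}zR(2u-\tau;2\tau)=1+\sum_{n\in\Z}\big(\sgn(n)-E(2(n+\alpha)\sqrt y)\big)(-1)^nq^{-n^2}z^{-2n}.
\]
Hence $\widehat F(u;\tau)=-2iq^{-1/4}z\,\tmu(u,\tau-u;2\tau)$ by \eqref{HM}. By its definition $\widehat F$ is odd in $u$ and has period $1$ in both variables. The symmetry of $\tmu$ gives $\widehat F(\tau-u)=qz^{-2}\widehat F(u)$, so $\widehat F(u+\tau)=-qz^2\widehat F(u)$. This proves \eqref{ell}, and also \eqref{mod} for $-I$ and $T$. From \eqref{muS} at $\tau/2$ we obtain
\[
\widehat F\big(\tfrac u\tau;-\tfrac1\tau\big)=-i\sqrt{-2i\tau}\,e(-u^2/\tau)\,\tmu\big(\tfrac u2,\tfrac{1-u}2;\tfrac\tau2\big),
\]
which is \eqref{OS}. Let $J=\mat0{-1}10$. By \eqref{thetaS} and \eqref{OS} we have $H_1(P)|_1J=K(PJ)$, where
\[
K(P)=-e(-\alpha u)\,\tmu\big(\tfrac u2,\tfrac{1-u}2;\tfrac\tau2\big)\sum_nq^{(2n+1)^2/16}.
\]
The factors $e(\pm\frac18)$ cancel to give $K(P)|T^2=K(PT^2)$. So \eqref{mod} holds for $U_2=JT^{-2}J^{-1}$, which generates $\G_0(2)$ together with $T$ and $-I$.

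For general $d$, \eqref{ell} follows from Proposition \ref{Pavg}. Let $(\alpha,\beta)=Q/d$ and $(\alpha',\beta')=(\alpha,\beta)\gamma$. We have
\[
H_d(Q)=\frac1d\sum_{j\bmod d}e\big(\tfrac{\alpha j}d\big)H_1\big(\alpha,\beta+\tfrac jd\big),\qquad H_1(\alpha+m,\beta)=(-1)^me(m\beta)H_1(\alpha,\beta).
\]
Since $d\mid C$ and $\alpha=\alpha'D-\beta'C$, it follows that
\[
H_d(Q)|_1\gamma=\frac1d\sum_{j\bmod d}e\Big(\frac{jC}{2d}+\frac{j^2CD}{d^2}\Big)e\Big(\frac{\alpha'jD}d\Big)H_1\Big(\alpha',\beta'+\frac{jD}d\Big).
\]
If $4\nmid d$, the first exponential is $1$ and the right side is $H_d(Q\gamma)$. If $4\mid d$, the first exponential is $(-1)^{jC/N}$. Shifting $\alpha'$ by the integer $m=C/(2d)$ then shows that $H_d(Q\gamma+(C/2,0))$ is $(-1)^me(m\beta')$ times the right side.
\end{proof}

We record a special case. If $\gamma\in\G_0(2)$ and $C\beta\in\Z$, then
\begin{equation}\label{horiz}
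H_1(0,\beta)|_1\gamma=e\big(\tfrac{C\beta}2+CD\beta^2\big)H_1(0,D\beta).
\end{equation}
By \eqref{F}, the holomorphic part of $H_d(0,\beta)$ is
\begin{equation}\label{exp}
\frac{1+z}{1-z}+2\sum_{n,j\ge1}(-1)^n(z^j-z^{-j})q^{n^2+dnj},\qquad z=e(\beta).
\end{equation}
For $d=1$ and $0<\beta<\frac12$ these series are linearly independent. Indeed, the coefficient of $q^{j+1}$ and induction on $j$ show that a relation among them holds among the numbers $z^j-z^{-j}$ for every $j$, and then Vandermonde's determinant applies.

\begin{proposition}\label{Pquarter}
If $d$ is odd, $x\in d\Z$ and $w=\pm\frac14$, then $G(\tO_d(Q))\cap\G_0(2d)\subset\G_0(4d^2)$.
\end{proposition}
\begin{proof}
Put $\beta_j=(w+j)/d$. Then $H_d(Q)\sim\sum_{j\bmod d}e(2x\beta_j/d)H_1(0,\beta_j)$, and the $2d$ numbers $\pm\beta_j$ are distinct modulo $1$. So the holomorphic part is a nonzero series in integer powers of $q$. Let $\gamma$ lie in the intersection. If $4\nmid C$, every $C\beta_j$ lies in $\frac12+\Z$, so the holomorphic part of $H_d(Q)|\gamma$ has exponents in $\frac14+\frac12\Z$, which is impossible. Hence $4d\mid C$. Replacing $\gamma$ by $-\gamma$ if needed, assume $D\equiv1\pmod4$, so that multiplication by $D$ permutes the $\beta_j$ modulo $1$. By \eqref{horiz} and linear independence,
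\[
CD\beta_j^2+\big(C/2+2x(1-D)/d\big)\beta_j\pmod 1
\]
is independent of $j\in\Z$. Its second difference is $2CD/d^2$, so $d^2\mid C$.
\end{proof}

\section{Orders at cusps}

Let $\|s\|$ be the distance from $s$ to $\Z$, and let $s_+=\max(s,0)$.

\begin{proposition}\label{Pcusp}
As $y\to\infty$, the function $\tO_1(\alpha,\beta;\tau)$ is a constant plus $O(e^{-\epsilon y})$ for some $\epsilon>0$. If $|\beta|\le\frac12$ and $r=\frac14-|\beta|$, then
\begin{equation}\label{lead}
\frac{\tO_1(\alpha,\beta;-1/\tau)}{\sqrt{-2i\tau}}=\pm\frac{i(1+\sgn r)}2\cdot\frac{e(\mp2\alpha r)q^{-r^2}}{1-e(\mp\alpha)q^{|\beta|}}+O(e^{-\epsilon y}),
\end{equation}
with the upper signs for $\beta\ge0$ and the lower signs for $\beta<0$.
\end{proposition}
\begin{proof}
For the first claim we may assume $0\le\alpha\le\frac12$ by \eqref{ell}. The holomorphic part is a power series if $\alpha=0$, and is $q^{-\alpha^2}(F_1-1)=O(|q|^{\alpha-\alpha^2})$ otherwise. The rest decays exponentially because $|\sgn(s)-E(s)|\le e^{-\pi s^2}$.

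For \eqref{lead} we may assume $\beta\ge0$ by oddness. We apply \eqref{OS} and write $Z^s=e(su')$. The product for $\vartheta$ gives
\[
\vartheta\big(\tfrac{1-u'}2;\tfrac\tau2\big)=-q^{1/16}Z^{1/4}(1+Z^{-1/2})\big(1+O(|q|^{1/4})\big),
\]
and the series in $\mu$ is $(1-Z^{1/2})^{-1}+O(|q|^{1/4})$. Therefore
\begin{align*}
q^{-\beta^2}\mu\big(\tfrac{u'}2,\tfrac{1-u'}2;\tfrac\tau2\big)&=-\frac{e(-\alpha/2)q^{-r^2}}{1-Z}+O(|q|^{3/16}),\\
\tfrac i2q^{-\beta^2}R\big(u'-\tfrac12;\tfrac\tau2\big)&=-\frac12\sum_{\nu\in\frac12+\Z}\big(\sgn(\nu)-E((\nu+2\beta)\sqrt y)\big)e(\nu\alpha)q^{-(\beta+\nu/2)^2}.
\end{align*}
In the second line only the term $\nu=-\frac12$ can fail to decay, and that line equals $\frac12(1-\sgn r)e(-\alpha/2)q^{-r^2}+O(e^{-\epsilon y})$. We add the two lines and note that $Zq^{-r^2}=O(|q|^{3/16})$ when $r\le0$.
\end{proof}

\begin{proposition}\label{Prho}
Let $f=\tO_d(Q)$, let $v$ be primitive, and write $Qv=xv_1+wv_2$.
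\begin{enumerate}
\item If $v_2$ is even, then $\rho_f(v)=0$.
\item We have $\rho_f(v)\le(\frac14-\|Qv\|/d)_+$, with equality if $\gcd(v_2,2d)=1$ and $\|Qv\|<\frac12$.
\item If $x\in\Z$, $w\equiv\frac12\pmod 1$ and $d^2\nmid x(d-2)$, then $d\ge3$ and $\rho_f(0,1)=\frac14-\frac1{2d}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The vector $v$ is the first column of a matrix in $\G_0(2)$ if $v_2$ is even, and the second column of one if $v_2$ is odd. By \eqref{mod} and Proposition \ref{Pcusp}, $\rho_{\tO_1(P)}(v)$ is $0$ in the first case and $(\frac14-\|Pv\|)_+$ in the second. In Proposition \ref{Pavg} the relevant values of $Pv$ are $(Qv+jv_2)/d$, each at distance at least $\|Qv\|/d$ from $\Z$. Under the conditions for equality in (2), exactly one $j$ modulo $d$ attains this distance. This proves (1) and (2).

In (3) the divisibility condition excludes $d\le2$. The dominant summands have $\beta=\pm\frac1{2d}$. By \eqref{lead} their leading coefficients add up to a nonzero multiple of $\sin(\pi x(d-2)/d^2)$.
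\end{proof}

\begin{proposition}\label{Ppole}
The function $f=\tO_d(Q)$ vanishes at the points in the first sentence of Theorem \ref{T1}(2). At the points in Theorem \ref{T2}(3) we have $f\sim\theta|T^{1/2}U_{4x}$. At all other points, $\rho_f(v)>0$ for some primitive $v$.
\end{proposition}
\begin{proof}
We have $\tO_d(0,\frac12)=0$ by \eqref{ell}, and $(0,\frac12)\cdot U_N=(\frac\ell2,\frac12)$ when $d\equiv2\pmod4$. Next, \eqref{prod} at $z=i$ gives $\tO_1(0,\frac14)=i\theta(2\tau)^2/\theta(\tau)=i\theta(\tau+\frac12)$, and we apply $U_{4x}$.

For the last claim we use Proposition \ref{Prho}. If $d\ge2$, one of $v=(0,1),(1,1)$ works unless $x\in\Z$ and $w\equiv\frac12$. In that case $d^2\mid x(d-2)$ describes exactly the vanishing points above, and otherwise part (3) applies.

If $d=1$ we need $v_2$ odd and $\|Qv\|<\frac14$. Every coset of a subgroup of $\R/\Z$ with at least three elements meets $(-\frac14,\frac14)$. So some $v=(n,1)$ works if $2x\notin\Z$, and some $v=(1,2n+1)$ works if $4w\notin\Z$. The points left are $(\frac12,0)$ and $(\frac12,\frac12)$, where we take $v=(0,1)$ and $v=(1,1)$.
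\end{proof}

\section{Symmetries of the shadow}

For $X=(X_1,X_2)\in\R^2$ let
\[
\Theta_X(\tau)=\sum_{\nu\in X_1+\frac12+\Z}\nu\,e\big(\tfrac{\nu^2\tau}2+\nu(X_2+\tfrac12)\big).
\]
Differentiating \eqref{defO}, we find that the shadow of $\tO_d(Q)$ is
\begin{equation}\label{shadow}
-2\sum_n(-1)^{d_0n}e(tnw)\nu_nq^{\nu_n^2}\sim\Theta_{X(Q)}(N\tau),\qquad X(Q)=\Big(\frac x\ell+\frac12,\ tw+\frac{d_0+1}2\Big).
\end{equation}
Modulo $\Z^2$ we have $X(-Q)\equiv-X(Q)$, and $X(Q\cdot\gamma)\equiv X(Q)\gamma_N$ for $\gamma\in\G_0(N)$.

\begin{proposition}\label{Ptheta}
Let $o\le\infty$ be the order of $X$ in $\R^2/\Z^2$.
\begin{enumerate}
\item We have $\Theta_X=0$ if and only if $o=2$. The nonzero $\Theta_X$, with one $X$ from each class $\pm X+\Z^2$, are linearly independent.
\item If $o\notin\{2,4,6\}$, then $G(\Theta_X)\subset\SL(\Z)$. If $o=6$, then $G(\Theta_X)$ preserves the lattice of row vectors $\Z^2+2X\Z$.
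\end{enumerate}
\end{proposition}
\begin{proof}
For a function $\phi(u;\tau)$, a vector $h\in\R^2$ and $g\in\SL(\R)$, put
\begin{align*}
\phi|h&=e\big(\tfrac12h_1^2\tau+h_1u+\tfrac12h_1h_2\big)\phi(u+h_1\tau+h_2;\tau),\\
\phi|g&=(C\tau+D)^{-1/2}e\big(-\tfrac{Cu^2}{2(C\tau+D)}\big)\phi\big(\tfrac u{C\tau+D};g\tau\big).
\end{align*}
These are the usual operators of the Jacobi group in weight and index $\frac12$; compare \cite[Sections 1 and 3]{EZ}. They preserve the heat equation $\partial_u^2\phi=4\pi i\,\partial_\tau\phi$. With $\langle X,h\rangle=X_1h_2-X_2h_1$, they satisfy
\[
\phi|X|h=e(\tfrac12\langle X,h\rangle)\,\phi|(X+h),\qquad \phi|h|g=\phi|g|(hg).
\]
The function $\Phi_X=\vartheta|X+\vartheta|(-X)$ is an odd holomorphic solution of the heat equation, and $\partial_u\Phi_X(0;\tau)\sim\Theta_X(\tau)$. Such a solution is determined by its first derivative at $u=0$, since the equation then gives all Taylor coefficients. Thus the $\Phi_X$ and their derivatives at $0$ satisfy the same linear relations, and $\Phi_X|g\sim\Phi_X$ for $g\in G(\Theta_X)$.

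For $h\in\Z^2$ we have $\vartheta|h=\chi(h)\vartheta$, where $\chi(h)=1$ if $h\in2\Z^2$ and $\chi(h)=-1$ otherwise. Hence $\vartheta|X$ is an eigenfunction of $|h$ with eigenvalue $\chi(h)e(\langle X,h\rangle)$. So the $\vartheta|X$ for distinct $X$ modulo $\Z^2$ are linearly independent. If $2X\in\Z^2$, then $\vartheta|X=\chi(2X)\vartheta|(-X)$. This proves (1).

Suppose $o\notin\{2,4\}$. Let $\mathcal{E}$ be the set of $h\in\R^2$ for which
\begin{equation}\label{cos}
\Phi_X|h+\Phi_X|(-h)=e(\tfrac12\langle X,h\rangle)\Phi_{X+h}+e(-\tfrac12\langle X,h\rangle)\Phi_{X-h}
\end{equation}
is a nonzero multiple of $\Phi_X$. Then $G(\Theta_X)$ preserves $\mathcal{E}$, and so preserves the group generated by $\mathcal{E}$. By (1), each $h\in\mathcal{E}$ is congruent to $0$ or $\pm2X$ modulo $\Z^2$.

For $h\in\Z^2$, the function \eqref{cos} is $2\chi(h)\cos(2\pi\langle X,h\rangle)\Phi_X$. The image of $h\mapsto\langle X,h\rangle$ is a subgroup of $\R/\Z$ of order $o\ne4$, so it is generated by its elements other than $\pm\frac14$. Hence $\mathcal{E}\cap\Z^2$ generates $\Z^2$. For $h\equiv\pm2X\not\equiv0$, the function \eqref{cos} is a combination of $\Phi_X$ and $\Phi_{3X}$ with nonzero coefficients, and $3X\not\equiv\pm X$. So $h\in\mathcal{E}$ exactly when $\Phi_{3X}=0$, that is, when $o=6$. This proves (2).
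\end{proof}

\begin{proposition}\label{Pnormal}
Suppose $\tO_d(Q)$ has nonzero shadow. After replacing $Q$ by a point of $\pm Q\cdot\gamma+\Lambda$ for some $\gamma\in\G_0(N)$, one of the following holds for $G=G(\tO_d(Q))$.
\begin{enumerate}
\item[(I)] $G\subset\G^{[N]}$ or $G\subset\G^{[4N]}$.
\item[(II)] $x=0$, $6tw\in\Z$, and $G\subset\G^{[3N]}$.
\item[(III)] $3\mid d$, $x=\frac\ell3$, either $w=\frac12$ or $d$ is odd and $w=\pm\frac14$, and $G\subset\G^{[N/3]}$.
\item[(IV)] $4\nmid d$, $x=\frac\ell4$, $tw\equiv\frac12\pmod 1$, and $G\subset\G^{[N/4]}$.
\item[(V)] $d\equiv4\pmod8$, $Q=(\frac\ell4,0)$, and $G\subset\G^{[N/4]}$.
\item[(VI)] $4\mid d$, $Q=(\frac\ell4,\frac12)$, and every element of $G$ has the form
\begin{equation}\label{twist}
\begin{pmatrix}A'-C'/2&(4B'+2A'-2D'-C')/N\\NC'/4&D'+C'/2\end{pmatrix},\qquad \mat{A'}{B'}{C'}{D'}\in\SL(\Z).
\end{equation}
\end{enumerate}
\end{proposition}
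\begin{proof}
Let $X=X(Q)$ have order $o$. By \eqref{shadow}, $g_N\in G(\Theta_X)$ for all $g\in G$. If $o\notin\{4,6\}$ we are in (I). Otherwise we use that $U_N$ and $T$ send $X$ to $(X_1+X_2,X_2)$ and $(X_1,X_2+NX_1)$.

Let $o=6$. If $3\nmid d$, applying $T$ if needed makes $2X_2\notin\Z$. Whenever $2X_2\notin\Z$, a power of $U_N$ makes $X_1\equiv\frac12$. The lattice of Proposition \ref{Ptheta} is then $\Z\times\frac13\Z$, and we are in (II). In the remaining case $3\mid d$ and $2X_2\in\Z$. The lattice is $\frac13\Z\times\Z$, and applying $U_N$ if needed makes $X_1\equiv\pm\frac16$. Since $(\frac\ell3,0)\in d\Z\times\Z$ is excluded, we are in (III).

Let $o=4$. Proposition \ref{Ptheta} with $X=0$ shows that $G(\eta^3)=\SL(\Z)$. Jacobi's series for $\eta^3$ gives
\[
\Theta_{(\frac12,\frac14)}(\tau)\sim\eta(4\tau)^3,\qquad \Theta_{(\frac34,\frac12)}(\tau)\sim\eta(\tfrac\tau4)^3,\qquad \Theta_{(\frac34,0)}(\tau)\sim\eta(\tfrac{\tau+2}4)^3.
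\]
If $X_2\equiv\pm\frac14$, a power of $U_N$ takes $\pm X$ to the first of these points, and we are in (I). Otherwise $\pm X$ is the second or third point. If $4\nmid d$, then $T$ interchanges these two points, and the second gives (IV). If $4\mid d$, the second point gives (V), because $(\frac\ell4,0)$ is excluded when $8\mid d$. The third gives $G\subset T^{-2/N}\G^{[N/4]}T^{2/N}$, which is (VI).
\end{proof}

\section{Dissection terms}

In this section $c\ge3$ and $\gcd(a,c)=1$. Put $f_a=\tO_d(0,\frac ac)$ and $\omega=\zeta_c^{ta}$. Let $w'=0$ if $L$ is odd and $w'=\frac12$ if $L$ is even. For $0<r<c$, the series $S_r$ is the holomorphic part of $\tO_2(\frac{2r}c,w';L^2\tau)$. We set
\begin{equation}\label{Sigma}
\Sigma_a(\tau)=\sum_{r=1}^{c-1}(-1)^{d_0r}\omega^{-r}\tO_2\big(\tfrac{2r}c,w';L^2\tau\big)=\sum_{0<r<c/2}(-1)^{d_0r}(\omega^{-r}-\omega^r)\tO_2\big(\tfrac{2r}c,w';L^2\tau\big),
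\end{equation}
where the second form comes from pairing $r$ with $c-r$ by \eqref{ell}.

\begin{proposition}\label{PW}
We have $W_a=\theta(f_a-\Sigma_a)$. For $\gamma\in\G_0(M)$, and with $\varepsilon$ as in Theorem \ref{T3},
\[
(\theta f_a)|_1\gamma=\varepsilon\,\theta f_{aD},\qquad(\theta\Sigma_a)|_1\gamma=\varepsilon\,\theta\Sigma_{aD}.
\]
\end{proposition}
\begin{proof}
Split the sum in \eqref{defO} for $f_a$ according to the residue $r$ of $n$ modulo $c$. For $r=0$ the terms $\pm n$ cancel. For $r\ne0$ we get the nonholomorphic part of the $r$-th term of the first sum in \eqref{Sigma}. This proves the first claim.

For any $\gamma\in\G_0(2L^2)$ write $C=2L^2C'$. Proposition \ref{Pavg} and \eqref{horiz} give
\begin{equation}\label{fa}
(\theta f_a)|_1\gamma=\frac1d\sum_{\substack{m\bmod cd\\m\equiv a\ (c)}}\varepsilon_mH_1\Big(0,\frac{Dm}{cd}\Big),\qquad
\varepsilon_m=\begin{cases}1&\text{if $d$ is odd},\\(-1)^{mC'(L+1)}&\text{if $d$ is even}.\end{cases}
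\end{equation}
If $M\mid C$, every $\varepsilon_m$ equals $\varepsilon$, which proves the law for $f_a$.

Let $\mathcal{V}$ be the span of all the functions $\tO_2(Q;L^2\tau)$. It is stable under $\G_0(2L^2)$ by \eqref{mod}. For $d=2$, the map $Q\mapsto X(Q)$ is a bijection $\R^2/\Lambda\to\R^2/\Z^2$, and the allowed $Q$ with $X(Q)$ of order $2$ have $\tO_2(Q)=0$. By Proposition \ref{Ptheta}(1), $\mathcal{V}$ therefore contains no nonzero holomorphic function. The function $\theta^{-1}\cdot(\theta\Sigma_a)|_1\gamma-\varepsilon\Sigma_{aD}$ lies in $\mathcal{V}$, and it is holomorphic by what we have already proved. So it is zero.
\end{proof}

\begin{proposition}\label{PSigma}
Exclude the case $c=4$ with $d$ odd. For primitive $v$ we have $\rho_{\Sigma_a}(v)\le\gcd(v_2,L^2)/(4L)$, and $\rho_{\Sigma_a}(v)=0$ if $v_2/\gcd(v_2,L^2)$ is even. If $v_2\equiv L^2\pmod{2L^2}$, then $\rho_{\Sigma_a}(v)=L\rho'$, where
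\[
\rho'=\begin{cases}\frac14-\frac1{2c}&\text{if $L$ is odd},\\[2pt] \frac14-\frac1{4c}&\text{if $L$ is even and $c$ is odd},\\[2pt] \frac1c\max\{r\in\Z:\ r\le\frac c4,\ \omega^{2r}\ne1\}&\text{if $c$ is even}.\end{cases}
\]
We have $\rho'>\frac18$, except that $\rho'=\frac18$ when $c=8$ and $d$ is odd, and $\rho'=\frac1{12}$ when $c=3$ and $L$ is odd.
\end{proposition}
\begin{proof}
Write $\Sigma_a(\tau)=h(L^2\tau)$ and $n=\gcd(v_2,L^2)$. By \eqref{rho}, $\rho_{\Sigma_a}(v)=\frac nL\rho_h(L^2v_1/n,v_2/n)$, so the first two claims follow from Proposition \ref{Prho}.

Let $v_2\equiv L^2\pmod{2L^2}$. If $c$ is odd, all coefficients in the second sum of \eqref{Sigma} are nonzero. The numbers $\|2rv_1/c+w'\|$ are distinct, and the least is $\frac1c$ for odd $L$ and $\frac1{2c}$ for even $L$. So Proposition \ref{Prho}(2) gives the stated value.

If $c$ is even, $v$ lies in the $\G_0(2L^2)$-orbit of $(1,L^2)$. Since $\rho'$ does not depend on $a$, Proposition \ref{PW} reduces us to computing $\rho_h(1,1)$. For $0<s<1$ we have $\tO_2(s,\frac12;\tau+1)=e(-s^2/4)\tO_2(s,s-\frac12;\tau)$, so this term has $\rho=\frac12\min(s,1-s)$ at $(1,1)$. Thus only the terms $r$ and $\frac c2-r$ can share a leading exponent. For $s<\frac12$, \eqref{lead} shows that the leading coefficients for $s$ and $1-s$ are $-ie(s^2/4)$ and $e(s^2/4)$, up to a common factor. The corresponding coefficients in \eqref{Sigma} agree up to sign, so there is no cancellation when they are nonzero. This gives the formula for $\rho'$.

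For the last sentence, note that $\omega^{2r}\ne1$ for $0<r<c/4$, and that $\omega^{c/2}\ne1$ when $4\mid c$ and $d$ is even.
\end{proof}

\section{Proofs of Main Theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (1) is Proposition \ref{Ptrans}, and the vanishing criterion is Proposition \ref{Ppole}. By \eqref{shadow} and Proposition \ref{Ptheta}, $\tO_d(Q)$ is holomorphic exactly when $X(Q)$ has order $2$. Removing the poles and the vanishing points from these $Q$ leaves the list in (2).

For rational $Q$ the group $\G_d(Q)$ is a congruence subgroup, and (1) gives a multiplier of absolute value one. The shadow is holomorphic, and the growth condition follows from Propositions \ref{Pavg}, \ref{Ptrans} and \ref{Pcusp}.

Now let $Q\notin\mathbb{Q}^2$, and suppose $q^sF_d+p$ is the holomorphic part of a harmonic Maass form $h$. The nonholomorphic parts of $h$ and of $f=\tO_d(Q)$ are $O(y^{-A})$ for some $A$ as $y\to0$, because their shadows have coefficients of polynomial growth. Hence $\rho_h(v)=\rho_f(v)$ whenever $v_2\ne0$. Since there are finitely many cusps, $\rho_h$ takes finitely many values on primitive vectors. But $Qv$ is dense modulo $1$ along $v=(n,1)$ if $x$ is irrational, and along $v=(1,2dn+1)$ if $w$ is irrational. So $\rho_f$ takes infinitely many values by Proposition \ref{Prho}(2), a contradiction.
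\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $G=G(f)$. By Theorem \ref{T1}(1), $G\supset\G_d(Q)$. The statement is compatible with replacing $Q$ by a point of $\pm Q\cdot\gamma+\Lambda$: each exceptional set is a single orbit, and the groups in (1) and (2) are normalized by $\G_0(N)$. In Steps 1 to 3 we assume that the shadow is nonzero and that $Q$ is as in Proposition \ref{Pnormal}.

\emph{Step 1: $G\subset\SL(\Z)$.} Let $g\in G$. In case (IV) there is $v=(\pm1,1)$ with $Qv\in\Z$, so $\rho_f(v)=\frac14$. Here $A,D\in\Z$, the denominator of $B$ is odd, and that of $C$ divides $2$. If $k$ is the product of these denominators, then $kgv$ is primitive. So $k/4=\rho_f(kgv)\le\frac14$, and $g\in\SL(\Z)$. Moreover $B$ is then even, so $D$ is odd. By Proposition \ref{Prho}(1) the second entry $D\pm C$ of $gv$ is odd. Hence $C$ is even, and $G\subset\G_0(N)$ in this case.

In all other cases $C\in2\Z$ and $A+D\in\Z$. By Proposition \ref{Ppole}, $f$ has a pole at some cusp $\tau_0$, and so also at $\tau_1=g\tau_0$. Both have odd denominator by Proposition \ref{Prho}(1). The matrix $T^{-\tau_1}gT^{\tau_0}$ fixes $0$, so it equals $\mat\lambda0C{1/\lambda}$ for a rational $\lambda$. Its trace $A+D+C(\tau_0-\tau_1)$ is $2$-integral, so $\lambda$ is a $2$-adic unit. Therefore $g$ is $2$-integral. It follows that $A,C,D\in\Z$ and that $B$ has odd denominator $k$. For $v=(n,1)$ the vector $kgv$ is primitive, and
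\begin{equation}\label{k}
\rho_f(kgv)=k\rho_f(v).
\end{equation}

Suppose $d\ge3$. If $\|Qv\|<\frac12$ for $v=(0,1)$ or $v=(1,1)$, then $\rho_f(v)>\frac1{12}$. So \eqref{k} gives $k<3$, that is, $k=1$. Otherwise $x\in\Z$ and $w\equiv\frac12$. As $f\ne0$, Proposition \ref{Prho} shows that $\rho_f(0,1)=\frac14-\frac1{2d}$ is the maximum of $\rho_f$ on primitive vectors, and again $k=1$.

Suppose $d\le2$ and $k>1$. Then $N=2$, so we are in case (II) with $k=3$. Since $U_{12}\in\G_d(Q)$, we may replace $g$ by $gU_{12}$ if needed and assume $3\nmid A$. Then $g=\gamma T^s$ with $\gamma\in\G_0(6)$ and $s=\pm\frac13$, so
\[
f(\tau)\sim\tO_d(x',w'';\tau+s),\qquad (x',w'')=Q\gamma,\quad x'\in\tfrac\ell2\Z .
\]
The holomorphic part on the left is a nonzero multiple of $1+2q+\cdots$. On the right it is a multiple of $1+2e(s)q+\cdots$ if $x'\in\ell\Z$, and it has exponents in $\frac14+\frac12\Z$ otherwise. This contradiction completes Step 1.

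\emph{Step 2: $G\cap\G_0(N)=\G_d(Q)$.} Let $\gamma\in G\cap\G_0(N)$, so that $\tO_d(Q\cdot\gamma)\sim\tO_d(Q)$. Proposition \ref{Ptheta}(1) gives $X(Q\cdot\gamma)\equiv\pm X(Q)$. If $\gamma\notin\G_d(Q)$, then $d$ is odd and $\pm Q\cdot\gamma\equiv(x,w+\frac12)$. The functions $\tO_d(x,w)$ and $\tO_d(x,w+\frac12)$ are then proportional and have the same nonzero shadow, so they are equal.

For $d=1$ this contradicts \eqref{prod}. For $d\ge3$, Proposition \ref{Prho}(2) at $(0,1)$ and $(1,1)$ forces $\|w\|=\|x+w\|=\frac14$, so $2x\in\Z$. Comparing the leading coefficients \eqref{lead} at $\beta=\pm\frac1{4d}$ gives $e(x(d-1)/d^2)=-1$. This is impossible, as $x(d-1)\in\Z$ and $d$ is odd.

\emph{Step 3: the six cases.} In (I), (II) and (IV) we now know that $G\subset\G_0(N)$. The same holds in (III) with $w=\pm\frac14$, by Proposition \ref{Pquarter} and $2d\mid N/3$. In (VI), integrality of the diagonal of \eqref{twist} makes $C'$ even, so $A'$ and $D'$ are odd. Integrality of the upper right entry then gives $4\mid C'$, so again $G\subset\G_0(N)$. In all these cases $G=\G_d(Q)$ by Step 2.

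In (III) with $w=\frac12$ and in (V), we apply Proposition \ref{Pavg} with $k=3$ and $k=2$ respectively. One summand vanishes by Proposition \ref{Ppole}, and \eqref{ell} gives
\[
\tO_d(\tfrac\ell3,\tfrac12)\sim\tO_{d/3}(0,\tfrac16),\qquad \tO_d(\tfrac\ell4,0)\sim\tO_{d/2}(\tfrac{d^2}{16},0).
\]
The functions on the right fall under (II) and (I). Their groups are therefore $\G_{d/3}(0,\frac16)=\G_0\big(\frac{2d^2}{3\gcd(d,4)}\big)$ and $\G_{d/2}(\frac{d^2}{16},0)=\G_0(d^2/8)$. Neither lies in $\G_0(N)$. These are exceptions (1) and (2).

\emph{Step 4: zero shadow.} By Theorem \ref{T1}(2), $d$ is odd and we may take $Q=(0,\frac14)$, so $\G_d(Q)=\G_0(4d^2)$. Let $d\ge3$. By Proposition \ref{Prho}, $\rho_f$ attains its maximum $\frac14-\frac1{4d}$ at every $(n,1)$. So $G\subset\SL(\Z)$ by Proposition \ref{Pcomm}. If $G\ne\G_0(4d^2)$, Newman's theorem gives $U_{4d^2/p}\in G$ for a prime $p\mid2d$, contrary to Proposition \ref{Pquarter}.

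Finally let $d=1$. Proposition \ref{Pcomm} applies to $1/\theta$, and the orders of $\theta$ at the cusps then give $G(\theta)=\G_0(2)$. Exception (3) follows from Proposition \ref{Ppole}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Part (1) follows from Proposition \ref{PW}, \eqref{Sigma} and the growth estimates of Section 4. For (2) put $W=W_a$ and $G=G(W)\cap\SL(\Z)$. Since $S_r=O(q^{d_0^2(2c-1)})$, \eqref{exp} gives
\begin{equation}\label{Wexp}
W_a\sim1+2(\zeta_c^a+\zeta_c^{-a}-2)q^{d+1}+O(q^{d+2}).
\end{equation}
The function $\theta f_a$ has no pole at any cusp. So for primitive $v$,
\begin{equation}\label{rhoW}
\rho_W(v)^2=\big(\rho_{\Sigma_a}(v)^2-\tfrac\delta{16}\big)_+,\qquad\text{where }\delta\in\{0,1\},\ \delta\equiv v_2\pmod2 .
\end{equation}

\emph{Step 1: no $\gamma\in G$ has $C\equiv L^2\pmod{2L^2}$.} If $L>3$, then $L\rho'>\frac14$, so $W$ has a pole at $A/C$ by Proposition \ref{PSigma}. It has none at $\infty$, which proves the claim.

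If $L=3$, then $c=3$, $d\le2$, and $W$ is holomorphic at all cusps by Proposition \ref{PSigma} and \eqref{rhoW}. It has character $\big(\frac{-3}{\cdot}\big)$ on $\G_0(18)$, which is a non-normal subgroup of index $3$ in $\G_0(9)$. If such a $\gamma$ existed, $W$ would therefore have the same character on $\G_0(9)$. By the valence formula, a weight one form on $\G_0(9)$ with this character is determined by its coefficients of $1$ and $q$. So \eqref{Wexp} would give $W\sim\sum_{m,n}q^{3(m^2+mn+n^2)}=1+6q^3+\cdots$, whereas $W\sim1-6q^{d+1}+\cdots$.

\emph{Step 2: $G\subset\G_0(2L^2)$.} Let $\gamma\in G$ and $j=L^2/\gcd(C,L^2)$. By Step 1 it suffices to show that $j=1$. Suppose $L>3$ and take $v=(1,L^2)$. Then $\rho_W(\gamma v)=\rho_W(v)>0$. If $L$ is odd, $\Sigma_a$ has poles only at cusps with odd denominator. So for either parity of $L$, \eqref{rhoW} and Proposition \ref{PSigma} give
\[
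L\rho'=\rho_{\Sigma_a}(v)\le\rho_{\Sigma_a}(\gamma v)\le\frac L{4j}.
\]
Hence $j=1$, except possibly in the two cases with $\rho'\le\frac18$.

If $c=8$ and $d$ is odd, then $j\le2$. If $j=2$, then $AD\equiv1\pmod4$, so $A+D\equiv2\pmod4$. The lower left entry $C(A+D)$ of $\gamma^2$ then contradicts Step 1.

Let $c=3$ with $L$ odd, now allowing $L=3$. Then $G\supset\G_0(2L^2)$, and $j$ is a power of $3$ for every $\gamma\in G$. If some $j>1$, Newman's theorem gives $U=U_{2L^2/3}\in G$. Since also $U\in\G_d(0,\frac a3)$, the function $\Sigma_a|U$ is a linear combination of $\Sigma_a$ and $f_a$. Its holomorphic part is therefore $\lambda(1+2q)+O(q^2)$ for some $\lambda\in\mathbb{C}$. On the other hand $\Sigma_a\sim\tO_2(\frac23,0;L^2\tau)$, and $U_{2/3}=\mat3121\mat{1/3}{-1}03$. Hence
\[
\Sigma_a|U\sim\tO_2\big(0,\tfrac23;d_0^2\tau-\tfrac13\big),
\]
whose holomorphic part is a nonzero multiple of $1+2\zeta_3^{-1}q^{d_0^2}+\cdots$. This is a contradiction.

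\emph{Step 3: conclusion.} If $\gamma\in G\cap\G_0(M)$, then $W_{aD}\sim W_a$, and \eqref{Wexp} forces $D\equiv\pm1\pmod c$. It remains to exclude the case where $4\mid d$, $c$ is odd and $C/(2L^2)$ is odd. There $\varepsilon_m=(-1)^m$ in \eqref{fa}. When we insert \eqref{exp}, only the terms with $j\equiv d_0\pmod d$ survive among the positive powers of $q$. So the coefficient of $q^{d_0+1}$ in $(\theta f_a)|_1\gamma$ is $\pm4i\sin(\pi aD/c)\ne0$.

By Theorem \ref{T1}, $\Sigma_a|\gamma$ is a combination of functions $\tO_2(s,\frac12;L^2\tau)$ with $s\in\frac1c\Z$ and $0<s<1$. Their holomorphic parts have order at least
\[
L^2(s-s^2/4)\ge\tfrac34cd_0^2>d_0+1 .
\]
So $q^{d_0+1}$ occurs in $W|_1\gamma$. By \eqref{Wexp} it does not occur in $W$, and hence $\gamma\notin G$.
\end{proof}

\end{document}
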